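\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\lVert #1\rVert}

\title{When Is Envy Avoidable in Randomized Apportionment?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery can give every party its exact share of a legislature in expectation, while always awarding the floor or the ceiling of that share. The lottery is \emph{envy-free} if it never gives a party fewer seats than a party with fewer votes. La Commare, Tucker-Foltz, and Verdugo showed how to test whether such a lottery exists, and found in experiments that it usually does. We explain why.

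For arbitrary instances, we show that envy has only two causes, up to a logarithmic factor: an oversized group of parties with the same lower quota, and a divisibility obstruction. One explicit quantity, the \emph{slack}, measures both. If at most $m$ parties share any lower quota and the slack is at least $C\log(2m)$, then an envy-free lottery exists. This is optimal up to the constant $C$. The theorem applies to arbitrary bounded integer distributions, and gives a general criterion for coupling them so that their sum is constant.

For random votes, we locate the phase transition exactly. With $n$ uniformly distributed vote counts and $H$ seats, the probability that an envy-free lottery exists jumps from $0$ to $1$ at $H/n=2-1/\sqrt2\approx1.293$. For smooth strictly decreasing vote densities on $[0,\infty)$, it jumps where the number of leftover seats overtakes the number of parties with lower quota zero.
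\end{abstract}

\section{Introduction}

The 2020 census entitled Montana to about $1.43$ seats in the US House of Representatives and Rhode Island to about $1.44$. Grimmett~\cite{Gri} proposed to settle such fractions by lot, so that each state receives exactly its entitlement on average. If these two states were rounded independently, however, then almost a quarter of the time the smaller one would send twice as many representatives as the larger one. A legislature is unlikely to adopt a method that does this.

La Commare, Tucker-Foltz, and Verdugo~\cite{LTV} call this event \emph{envy} and ask when it can be avoided by correlating the roundings. They give a linear program that decides the question for a given instance. The program was feasible for every US census they tested, and for most random instances with a few seats per party. They prove no general existence theorem, so it remained unknown which instances force envy and how many seats are enough. This paper addresses both questions.

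\subsection{Example}

Call the parties with a common lower quota a \emph{block}. To avoid envy, the extra seats within a block must go to its largest parties. This can fail in two ways.

\emph{Size.} Take the quotas $1.2,\,1.3,\,1.4,\,1.5,\,3.6$. The first party must sometimes be rounded up, and then so must the next three. But there are only two extra seats.

\emph{Divisibility.} Take twenty parties with quotas $b+0.54$ and $b+0.56$ for $b=1,\dots,10$. There are eleven extra seats, so every outcome splits some pair. An envy-free lottery splits each pair with probability exactly $0.02$. Ten such events cannot cover all outcomes.

\subsection{Our Contributions and Technical Overview}

In an envy-free lottery, the number $K_b$ of extra seats in block $b$ has a prescribed distribution (Section~\ref{sec:prelim}). Let $K_b'$ be an independent copy of $K_b$, and let $\nr{x}$ be the distance from $x$ to the nearest integer. If every block has at most $m$ parties, define
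\begin{equation}\label{eq:slack}
D(\theta)=\sum_b\E\nr{\theta(K_b-K_b')},\qquad
\Gamma_m=\min_{1/(2m)\le\theta\le1/2}D(\theta).
\end{equation}
We call $\Gamma_m$ the \emph{slack}. The minimum is attained at $1/(2m)$ or at a reduced fraction $a/q$ with $2\le q\le m$. The first value compares the total variability of the blocks with $m$. The second measures how freely they vary modulo $q$. These are the two obstructions above.

In Section~\ref{sec:worst} we prove that $\Gamma_m\ge C\log(2m)$ guarantees an envy-free lottery. The guarantee survives the addition of any further blocks of at most $m$ parties. Conversely, for $m\ge2$, blocks with such a guarantee have slack at least $1/16$. The logarithm cannot be removed. The proof turns a dual certificate into a subset sum problem with costs, and solves that problem using a small random sample of the blocks. The main difficulty is that \eqref{eq:slack} involves first moments. Characteristic functions of independent sums see only second moments, and would ask for about $m^2$ one-party blocks where we need $O(m\log m)$.

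In Section~\ref{sec:smooth} we show that noise destroys divisibility obstructions. If the residues are independent with densities at most $\phi$, then an envy-free lottery exists with high probability whenever the blocks have $o(n/(\phi\log n))$ parties.

In Section~\ref{sec:random} we find the exact thresholds for random votes. Near the threshold a block holds a constant fraction of all parties, so a different argument is needed. We pass to a continuous limit and then recover an exact lottery by a rigidity argument. For uniform votes, the model used in the experiments of~\cite{LTV}, the threshold is $2-1/\sqrt2$ seats per party. This constant depends on the random gaps between neighboring parties, and not only on their limiting density.

Whenever our theorems give a lottery, the program of~\cite{LTV} finds one in polynomial time.

\subsection{Related Work}

Deterministic apportionment is treated by Balinski and Young~\cite{BY}. Work on lotteries has concentrated on monotonicity in the house size~\cite{GPP} and in the votes of coalitions~\cite{CGSTV,AMS}. The closest work to ours is~\cite{LTV}, from which we take the model and the description of envy-free outcomes by blocks. Thresholds for envy-freeness have also been studied in the different setting of indivisible goods~\cite{MS}.

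Distributions that have a coupling with constant sum are called \emph{jointly mixable}. The sufficient conditions in Wang's survey~\cite{Wang} assume a shape, such as a monotone, concave, or elliptical density, or a density bounded below. Discrete uniform distributions are treated in~\cite{PRL}. Our criterion assumes no shape. We use the theorem of Wang and Wang~\cite{WW} on monotone densities, and the disc coupling from the Colonel Blotto game~\cite{GW}.

Several other ideas are borrowed. Growing a set of subset sums one element at a time goes back to Erd\H os and Heilbronn~\cite{EH}. Conlon, Fox, and Pham~\cite{CFP} combine it with random splitting and a theorem of Lev~\cite{Lev}, as we do. Conditions on $\sum_d\nr{\theta d}^2$ appear in Cassels' work on complete sequences~\cite{Cas}, and a second-moment relative of our isoperimetric lemma is Buser's inequality for abelian Cayley graphs~\cite{KKRT}. Our treatment of random gaps is a form of Fourier transference~\cite{Green}. The two obstructions resemble the space and divisibility barriers for hypergraph matchings~\cite{KM}.

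\section{Preliminaries}\label{sec:prelim}

An instance has $H$ seats and votes $p_1,\dots,p_n>0$. Party $i$ has \emph{quota} $q_i=Hp_i/\sum_jp_j$, \emph{lower quota} $\lfloor q_i\rfloor$, and \emph{residue} $r_i=q_i-\lfloor q_i\rfloor$. A \emph{lottery} awards all lower quotas and gives one extra seat to each of $k=\sum_ir_i$ parties, choosing party $i$ with probability $r_i$. It is \emph{envy-free} if the chosen parties in each block are always those with the largest residues. Ties are broken by index, as in~\cite{LTV}. We write $e(x)=e^{2\pi ix}$, and $\widehat F(\theta)=\sum_xF(x)e(x\theta)$ for a finitely supported function $F$ on $\Z$.

\subsection{Lotteries and Mixability}

A tuple of bounded distributions is \emph{mixable} if it has a coupling with constant sum. That constant is the sum of the means, which we call the \emph{center}. Let block $b$ have $m_b$ parties, and let $\mu_b$ be the distribution of
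\[
K_b(U)=|\{i\text{ in block }b:r_i>U\}|,\qquad U\text{ uniform on }[0,1].
\]
The probabilities $\mu_b(0),\dots,\mu_b(m_b)$ are the lengths of the pieces into which the residues cut $[0,1]$, listed from the top.

\begin{lemma}\label{lem:mix}
An envy-free lottery exists if and only if $(\mu_b)_b$ is mixable.
\end{lemma}

\begin{proof}
An envy-free outcome is determined by the numbers $K_b$ of extra seats in the blocks, which sum to $k$. The marginals are correct exactly when $\Pr(K_b\ge\ell)$ is the $\ell$th largest residue in block $b$, for all $b$ and $\ell$. This says that $K_b\sim\mu_b$.
\end{proof}

For fixed block sizes and fixed $k$, the mixable tuples form a closed set. Hence the counterexamples below remain counterexamples when tied quotas are slightly separated.

\subsection{Certificates and Couplings}

We use linear programming duality in a normal form that provides bounded costs and useful zeros.

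\begin{lemma}\label{lem:cert}
Let $K_1,\dots,K_B$ be bounded integer random variables whose distributions have integer center $k$ and are not mixable. Then there are functions $g_b:\Z\to[0,1]$ and vectors $a,a'$ in the product of the supports such that
\begin{enumerate}
\item[(i)] $\sum_bg_b(x_b)\ge1$ whenever $\sum_bx_b=k$;
\item[(ii)] $\sum_b\E g_b(K_b)<1$;
\item[(iii)] $g_b(a_b)=g_b(a_b')=0$ for all $b$, the vectors $a,a'$ differ in one coordinate, and $\sum_ba_b<k<\sum_ba_b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $g_b=1$ outside the support of $K_b$. In the rest of the proof, variables range over the supports. Suppose first that some $x$ has sum $k$. By separation, there are functions $f_b$ with $\min_{\sum x_b=k}\sum_bf_b(x_b)>\sum_b\E f_b(K_b)$. The concave piecewise linear function
\[
\lambda\mapsto\lambda k+\sum_b\min_x\,(f_b(x)-\lambda x)
\]
is at most $\sum_b\E f_b(K_b)$, so it has a maximizer $\lambda$. Let $h_b(x)$ be $f_b(x)-\lambda x$ minus its minimum, and let $Z_b$ be the zero set of $h_b$. The one-sided derivatives at $\lambda$ give
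\begin{equation}\label{eq:straddle}
\textstyle\sum_b\min Z_b\le k\le\sum_b\max Z_b.
\end{equation}
Moreover $\tau:=\min_{\sum x_b=k}\sum_bh_b(x_b)>\sum_b\E h_b(K_b)\ge0$. Thus $g_b=\min\{1,h_b/\tau\}$ satisfies (i) and (ii). If no $x$ has sum $k$, let $Z_b$ be the whole support and put $g_b=0$ there. Then (i), (ii), and \eqref{eq:straddle} hold again.

Now move the coordinates from $\min Z_b$ to $\max Z_b$ one at a time. By (i) the sum never equals $k$, so some move jumps over $k$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:near}
Integer distributions that each live on an interval of length $m$ can be coupled so that their sum is always within $m$ of its mean.
\end{lemma}

\begin{proof}
This is the Shapley--Folkman argument. The $B$-tuples of distributions on these intervals with the given center form a polytope, defined by nonnegativity and $B+1$ equations. At a vertex, all distributions but at most one are point masses, and the claim is clear. Write the given tuple as a mixture of vertices.
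\end{proof}

We also need two published results.

\begin{theorem}[Lev {\cite[Corollary 1]{Lev}}]\label{thm:lev}
Let $l\ge1$ and $s\ge3$ be integers. Let $A_1,\dots,A_j\subseteq[0,l]$ be sets of at least $s$ integers, none contained in an arithmetic progression with difference greater than $1$. If $j\ge2\lceil(l-1)/(s-2)\rceil$, then $A_1+\dots+A_j$ contains $j(s-1)$ consecutive integers.
\end{theorem}

\begin{theorem}[Wang and Wang \cite{WW}]\label{thm:ww}
Let $w_b$ be probability densities with supports $[0,l_b]$ and center $t$, all nonincreasing or all nondecreasing. They are mixable if and only if
\begin{equation}\label{eq:mean}
\textstyle\max_bl_b\le t\le\sum_bl_b-\max_bl_b.
\end{equation}
\end{theorem}

\section{Worst-Case Instances}\label{sec:worst}

Consider a family of blocks with at most $m$ parties each. Call it \emph{$m$-robust} if every instance that consists of these blocks and any further blocks of at most $m$ parties has an envy-free lottery.

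\begin{theorem}\label{thm:main}
There are absolute constants $C,c_0>0$ such that the following holds.
\begin{enumerate}
\item[(a)] Let $K_1,\dots,K_B$ be integer random variables, each supported on an interval of length $m$, whose means sum to an integer. If $\Gamma_m\ge C\log(2m)$, then their distributions are mixable. In particular, a family of blocks with this much slack is $m$-robust.
\item[(b)] For $m\ge2$, every $m$-robust family has $\Gamma_m\ge1/16$.
\item[(c)] For every large prime $m$, some instance with blocks of at most $m$ parties has $\Gamma_m\ge c_0\log m$ and no envy-free lottery.
\end{enumerate}
\end{theorem}

For a finite measure $\nu$ on the integers in $[-m,m]$, put
\[
D_\nu(\theta)=\sum_d\nu(d)\nr{d\theta},\qquad W=\sum_d\nu(d)|d|.
\]
The function $D$ in \eqref{eq:slack} has this form. The function $D_\nu$ is even and subadditive on $\R/\Z$, and it equals $W\nr\theta$ for $\nr\theta\le1/(2m)$. It is concave between consecutive fractions of denominator at most $m$. Its minimum on $[1/(2m),1/2]$ is therefore attained at a \emph{test point}, meaning a fraction in this interval with denominator at most $2m$.

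In the next two subsections we assume that this minimum is at least $\gamma>0$. Then $W\ge2m\gamma$ and
\begin{equation}\label{eq:Dlow}
\min\{\gamma,W\nr\theta\}\le D_\nu(\theta)\le W\nr\theta .
\end{equation}

\subsection{An Isoperimetric Inequality}

For a finite nonempty set $S\subset\Z$, let $\partial_dS=|(S+d)\setminus S|$ and $\partial S=\sum_d\nu(d)\,\partial_dS$. A long interval has $\partial S=W$. The next lemma says that $\partial S$ can be much smaller than $W$ only if it is large compared with $|S|$.

\begin{lemma}\label{lem:iso}
There is a nonincreasing function $u:(0,\infty)\to[0,\infty)$ with $\int_0^\infty u\le2400\log(2W/\gamma)$ such that every finite nonempty $S\subset\Z$ satisfies
\[
\partial S\ge\frac W{12}\exp\Big(-u\Big(\frac{\gamma|S|}{\partial S}\Big)\Big).
\]
\end{lemma}

\begin{proof}
All balls in this proof are open balls in the metric $D_\nu(\theta-\theta')$ on $\R/\Z$. For $i\ge-1$, let $R_i=4^i\gamma$, and let $v_i$ be the Lebesgue measure of a ball of radius $R_i$. By \eqref{eq:Dlow}, $v_{-1}=\gamma/(2W)$. Define
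\[
\Delta_i=\log\frac{v_{i+2}}{v_{i-1}},\qquad
u(x)=\sum_{i\ge0}\ \min_{0\le j\le2^ix/400}\Delta_{i+j}.
\]
By telescoping, $\sum_{i\ge0}\Delta_i\le3\log(2W/\gamma)$. Bounding each minimum by its last term gives
\[
\int_0^\infty u\le\sum_{i\ge0}400\cdot2^{-i}\sum_{j\ge0}\Delta_{i+j}\le2400\log(2W/\gamma).
\]

Fix $S$, and put $h=\partial S/|S|$ and $x=\gamma/h$. Let $\sigma$ be the probability measure on $\R/\Z$ with density $|\widehat{\mathbf 1_S}|^2/|S|$. We show that a ball of radius $\gamma$ has $\sigma$-measure at most $6\,\partial S/W$, and that at most $e^{u(x)}$ such balls cover half of $\sigma$. The lemma follows.

\emph{Step 1: small balls.} We have $4\nr{d\theta}\,|\widehat{\mathbf 1_S}(\theta)|\le|1-e(d\theta)|\,|\widehat{\mathbf 1_S}(\theta)|\le2\,\partial_dS$. Summing against $\nu$ gives $D_\nu(\theta)|\widehat{\mathbf 1_S}(\theta)|\le h|S|$. Also $|\widehat{\mathbf 1_S}|\le|S|$. By \eqref{eq:Dlow}, the density of $\sigma$ is at most
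\[
|S|\min\Big\{1,\frac{h^2}{D_\nu(\theta)^2}\Big\}
\le|S|\Big(\min\Big\{1,\frac{h^2}{W^2\nr\theta^2}\Big\}+\frac h\gamma\Big).
\]
A ball of radius $\gamma$ is an arc of length $2\gamma/W$. Its $\sigma$-measure is therefore at most $|S|(4h/W+2h/W)=6\,\partial S/W$.

\emph{Step 2: large angles contribute little.} For each positive integer $z$,
\[
\int(1-\cos2\pi zd\theta)\,d\sigma=\frac{\partial_{zd}S}{|S|}\le\frac{z\,\partial_dS}{|S|}.
\]
Average this over $z=1,\dots,2^i$. Since $|\sum_z\cos2\pi zy|\le1/(2\nr y)$, the averaged integrand is at least $1/2$ when $\nr{d\theta}>2^{-i}$. Hence
\[
\sigma\{\theta:\nr{d\theta}>2^{-i}\}\le2^{i+1}\partial_dS/|S|.
\]
Let $A_0=0$, and for $J\ge1$ let
\[
A_J(\theta)=\sum_d\nu(d)\nr{d\theta}\,\mathbf 1\{\nr{d\theta}>4^{-J-1}\}.
\]
Splitting $(4^{-J-1},1/2]$ into $2J+1$ dyadic ranges gives $\int A_J\,d\sigma\le4(2J+1)h\le12Jh$ for $J\ge1$. Put $J_i=\lfloor2^ix/400\rfloor$. By Markov's inequality, $\sigma\{A_{J_i}>R_i/8\}\le0.24\cdot2^{-i}$. So the set
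\[
F=\{\theta:A_{J_i}(\theta)\le R_i/8\text{ for all }i\ge0\}
\]
has $\sigma(F)\ge1/2$.

\emph{Step 3: covering $F$.} For $0\le j\le J$ we have
\begin{equation}\label{eq:dilate}
D_\nu(4^j(\theta-\theta'))\ge4^j\big(D_\nu(\theta-\theta')-2A_J(\theta)-2A_J(\theta')\big).
\end{equation}
This is trivial for $J=0$. For $J\ge1$ it holds term by term. If $\nr{d\theta}$ and $\nr{d\theta'}$ are both at most $4^{-J-1}$, then $\nr{4^jd(\theta-\theta')}=4^j\nr{d(\theta-\theta')}$. Otherwise the term of $d$ on the right is nonpositive.

Take a ball of radius $R_{i+1}$, and in it a maximal set $P$ of points of $F$ with pairwise distances at least $R_i$. The balls of radius $R_i$ around $P$ cover this part of $F$. Let $j\le J_i$. By \eqref{eq:dilate}, the points $4^j\theta$ with $\theta\in P$ have pairwise distances at least $R_{i+j}/2$. By subadditivity, they lie in one ball of radius $R_{i+j+1}$. The balls of radius $R_{i+j-1}$ around them are thus disjoint and lie in one ball of radius $R_{i+j+2}$. Comparing measures gives $\log|P|\le\Delta_{i+j}$.

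For large $i$, a single ball of radius $R_i$ covers the circle. Descending from there to $i=0$ covers $F$ by at most $e^{u(x)}$ balls of radius $\gamma$.
\end{proof}

\subsection{Subset Sums of a Small Sample}

Let $\xi_1,\dots,\xi_B$ be integer random variables in $[-m,m]$, which we call \emph{steps}, and let $\nu(d)=\sum_b\Pr(\xi_b=d)$. Step $b$ arrives at a uniform time $T_b\in[0,1]$. All steps and times are independent. Let $S_t$ be the set of subset sums, including $0$, of the steps that arrive by time $t$.

\begin{proposition}\label{prop:interval}
For every $\delta\in(0,1)$ there is a constant $C_\delta$ such that, if $\gamma\ge C_\delta\log(2m)$, then $S_\delta$ contains $m$ consecutive integers with probability at least $1/3$.
\end{proposition}

\begin{proof}
By independently replacing some steps with $0$, we may reduce $\nu(d)$ to $\min\{\nu(d),2m\gamma\}$ for all $d\ne0$. This only shrinks $S_\delta$. It preserves the bound $D_\nu\ge\gamma$ at each test point, because there $\nr{d\theta}$ is either $0$ or at least $1/(2m)$. So we may assume $W\le4m^3\gamma$. Then $\Lambda:=\int u\le7200\log(2m)$ in Lemma~\ref{lem:iso}.

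Set $j_0=4\cdot10^4$, $\eps=\delta/(4j_0)$, and $V=\eps W/1000$. We have $V\ge4m$ if $C_\delta$ is large. We first bound $\Pr(|S_\eps|\le V)$.

For $y>0$ let $X(y)=\sup\{x:u(x)\ge y\}$, with $\sup\emptyset=0$. Then $\int_0^\infty X=\Lambda$. Define
\[
\omega(z)=\frac{12}W\sqrt{\frac{2V}z}+\frac2{\gamma z}\,X\Big(\frac12\log\frac{2V}z\Big)\qquad(0<z<2V),
\]
and $\omega(z)=0$ for $z\ge2V$. We claim that
\begin{equation}\label{eq:omega}
\omega(z)\ge1/\partial S\qquad\text{whenever }0<z<2|S|\le2V.
\end{equation}
If $\partial S\ge(W/12)\sqrt{z/(2V)}$, the first term of $\omega$ suffices. Otherwise Lemma~\ref{lem:iso} gives $\gamma|S|/\partial S\le X(\frac12\log(2V/z))$, and the second term suffices.

Let $\Phi(v)=\int_0^v\omega$, so that $0\le\Phi\le48V/W+4\Lambda/\gamma$. Let $S_t^b$ be defined like $S_t$, but without step $b$. Differentiating with respect to each arrival probability gives
\[
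\frac d{dt}\E\Phi(|S_t|)=\sum_{b,d}\Pr(\xi_b=d)\,\E\big[\Phi(|S_t^b|+\partial_dS_t^b)-\Phi(|S_t^b|)\big].
\]
The set $S_t$ contains $S_t^b$ and is a union of at most two of its translates, so $\partial_dS_t\le2\,\partial_dS_t^b$. When $|S_t|\le V$, the bracket is therefore at least $\partial_dS_t/(2\,\partial S_t)$ by \eqref{eq:omega}. Thus the derivative is at least $\frac12\Pr(|S_t|\le V)$. Integrating over $[0,\eps]$ yields
\[
\Pr(|S_\eps|\le V)\le0.096+\frac{8\Lambda}{\eps\gamma}.
\]

By Markov's inequality, $S_\eps$ lies in an interval of length $10\eps W=10^4V$ with probability at least $0.9$. For $2\le q\le m$, the bound $D_\nu(1/q)\ge\gamma$ gives $\sum_b\Pr(q\nmid\xi_b)\ge2\gamma$, so $\Pr(S_\eps\subseteq q\Z)\le e^{-2\eps\gamma}$. For $q>m$, this inclusion forces $S_\eps=\{0\}$. Hence, for large $C_\delta$, the set $S_\eps$ is \emph{good} with probability at least $1/2$: it has more than $V$ elements, lies in an interval of length $10^4V$, and lies in no progression with difference greater than $1$.

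Split $[0,\delta]$ into $4j_0$ periods of length $\eps$. The subset sums of each period are distributed as $S_\eps$. By Markov's inequality, at least $j_0$ periods are good with probability at least $1/3$. Theorem~\ref{thm:lev}, with $s=\lceil V\rceil$ and $l=\lfloor10^4V\rfloor$, then gives the required interval.
\end{proof}

\subsection{Sufficiency and Tightness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose the distributions are not mixable, and take $g_b$ and $a$ from Lemma~\ref{lem:cert}. The deficit $d_0=k-\sum_ba_b$ lies in $(0,m)$. Draw the $K_b$ independently and use the steps $\xi_b=K_b-a_b$. The triangle inequality gives $D_\nu\ge D/2$, so we may take $\gamma=\Gamma_m/2$, and $W\ge m\Gamma_m$. Since $\sum_b\E\xi_b=d_0$, the positive steps and the negative steps each have expected total size at least $(W-m)/2\ge W/3$.

Let $\delta=10^{-4}$ and let $C$ be large. Consider four events.
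\begin{enumerate}
\item The set $S_\delta$ contains a set $I$ of $m$ consecutive integers. This has probability at least $1/3$ by Proposition~\ref{prop:interval}.
\item $\sum_{T_b\le\delta}|\xi_b|\le W/500$. This fails with probability at most $1/20$ by Markov's inequality.
\item Among the steps with $\delta<T_b\le1/10$, the positive ones and the negative ones each have total size at least $W/100$. Each total has mean at least $W/31$ and variance at most $mW$. By Chebyshev's inequality, the event fails with probability at most $1/10$.
\item $\sum_{T_b\le1/10}g_b(K_b)<1$. This fails with probability at most $1/10$ by (ii).
\end{enumerate}
Some outcome satisfies all four. By the second event, the $m$ consecutive integers $d_0-I$ have absolute value at most $m+W/500\le W/100$. In the third event, the partial sums of the positive steps and those of the negative steps together span $[-W/100,W/100]$ in increments of at most $m$. One of them therefore lies in $d_0-I$.

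Thus some set of steps arriving by time $1/10$ sums to $d_0$. Put $x_b=K_b$ on this set and $x_b=a_b$ elsewhere. Then $\sum_bx_b=k$ and $\sum_bg_b(x_b)<1$, contradicting (i). The last claim follows from Lemma~\ref{lem:mix}, since adding blocks cannot decrease $\Gamma_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $\theta\in[1/(2m),1/2]$ and let $d=\lfloor1/(2\theta)\rfloor$, so that $d\le m$ and $1/4<d\theta\le1/2$. If $d\ge2$, add a block of $d$ parties with a common residue $r\in[1/4,3/4]$. If $d=1$, add a block of two parties with residues $r$ and $r+1/2$, where $r\in[0,1/2)$. In both cases $r$ can be chosen to make the total residue an integer $k$.

In the first case, the new count $K$ takes each of the values $0,d$ with probability at least $1/4$. In the second, $|K-1|$ is $0$ or $1$ with equal probability. Either way, $\E\nr{\theta K-z}\ge1/16$ for every real $z$. For each old block, choose $a_b$ with $\E\nr{\theta(K_b-a_b)}\le\E\nr{\theta(K_b-K_b')}$. An envy-free lottery has $K=k-\sum_bK_b$, so
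\[
\textstyle\frac1{16}\le\E\nr{\theta K-\theta(k-\sum_ba_b)}\le\sum_b\E\nr{\theta(K_b-a_b)}\le D(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $J=\lfloor\frac12\log_2m\rfloor$, and draw $d_1,\dots,d_J$ independently and uniformly from $\{1,\dots,m\}$. Take blocks of these sizes. Add $4m^2$ or $4m^2+1$ blocks of size $m$, so that the number of parties is even. Give every party residue $1/2$. A block of size $d$ contributes $\frac12\nr{d\theta}$ to $D(\theta)$.

An envy-free lottery rounds up whole blocks that hold half of the parties. This requires $\sum_j\pm d_j\equiv0\pmod m$ for some choice of signs, which has probability at most $2^J/m\le m^{-1/2}$.

At a test point with $m\theta\notin\Z$, the blocks of size $m$ give $D(\theta)\ge m$. At a test point $\theta=a/m$, each $\nr{d_j\theta}$ is below $\eta=2^{-12}$ with probability at most $3\eta$. This happens for at least half of the indices with probability at most $2^J(3\eta)^{J/2}\le2^{-4J}\le16/m^2$. A union bound over $a$ gives $\Gamma_m\ge\eta J/4$ with probability $1-o(1)$.
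\end{proof}

\section{Smoothed Instances}\label{sec:smooth}

The divisibility examples above rely on nearly tied parties. Independent noise in the residues removes this problem, whatever the lower quotas are.

\begin{theorem}\label{thm:smooth}
Fix the lower quotas of $n$ parties so that every block has fewer than $m$ parties. Draw the residues independently from densities bounded by $\phi$. Then
\begin{equation}\label{eq:smooth}
\Pr\Big(\Gamma_m<\frac n{128\phi m}\Big)\le4m^2\exp\Big(-\frac n{512\phi m}\Big).
\end{equation}
Now add one party, with any lower quota, to make the total quota an integer. If $n\ge C'\phi m\log(2m)$ for a suitable absolute constant $C'$, then an envy-free lottery exists with probability $1-e^{-\Omega(n/(\phi m))}$.
\end{theorem}

\begin{proof}
Fix a test point $\theta$ and a block $b$ with $s$ parties, and let $D_b$ be the contribution of this block to $D(\theta)$. For $y\in[0,s]$, let $\psi(y)$ be the first point of $[0,1]$ below which the block has $y$ residues in expectation. If $y$ is uniform, then $\psi(y)$ has density at most $\phi$. Put $\Delta=\min\{s/2,1/(8\theta)\}$ and $X_y=K_b(\psi(y))-K_b(\psi(y+\Delta))$. Compare both terms of $X_y$ with $K_b(U)$ and use the triangle inequality. For every realization of the residues, this gives
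\[
\frac1s\int_0^{s-\Delta}\nr{\theta X_y}\,dy\le2\phi D_b.
\]
As a function of the residues, $X_y$ is a sum of independent indicators with total mean $\Delta$, so $\E X_y(X_y-1)\le\Delta^2$. Every integer $x\ge0$ satisfies $\nr{\theta x}\ge\theta x-4\theta^2x(x-1)$. Hence $\E\nr{\theta X_y}\ge\theta\Delta/2$, and
\[
\E D_b\ge\frac{\theta\Delta}{8\phi}\ge\frac s{64\phi m}.
\]
The $D_b$ are independent and lie in $[0,1/2]$. A Chernoff bound and a union bound over the at most $4m^2$ test points give \eqref{eq:smooth}. The added party changes one block, so it changes $\Gamma_m$ by at most $1/2$. Theorem~\ref{thm:main}(a) completes the proof.
\end{proof}

\section{Random Instances}\label{sec:random}

Let the votes $p_1,\dots,p_n$ be independent and identically distributed, and let $H=H(n)\ge1$. Write $\pi_n$ for the probability that an envy-free lottery exists.

\begin{theorem}\label{thm:unif}
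Let the votes be uniform on $[0,1]$. If $\limsup H/n<2-1/\sqrt2$, then $\pi_n\to0$. If $\liminf H/n>2-1/\sqrt2$, then $\pi_n\to1$.
\end{theorem}

\begin{theorem}\label{thm:dec}
Let the votes have finite mean and a continuously differentiable density on $[0,\infty)$ with negative derivative. Suppose $H/n\to c\in(0,\infty)$, and let $Q=cp_1/\E p_1$. Then $\pi_n\to1$ if
\[
\E\big[Q-\lfloor Q\rfloor\big]>\Pr(Q<1),
\]
and $\pi_n\to0$ if the reverse strict inequality holds.
\end{theorem}

Exponential votes give vote shares that are uniform on the simplex. For them, the threshold is the root $c\approx1.67$ of $c-1/(e^{1/c}-1)=1-e^{-1/c}$.

\subsection{Rigid Densities}

Let $L\ge3$, and let $w_1,\dots,w_L$ be bounded probability densities, with $w_b$ positive on $(0,l_b)$ and zero elsewhere. The \emph{slice} at $t$ is the set of $x\in\prod_b(0,l_b)$ with $\sum_bx_b=t$, with the measure $dx_1\cdots dx_{L-1}$.

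\begin{lemma}\label{lem:ae}
Let $(w_b)$ be mixable with center $t$. If bounded measurable functions $G_b$ satisfy $\sum_bG_b(x_b)\ge\tau$ almost everywhere on the slice at $t$, then $\sum_b\int G_bw_b\ge\tau$.
\end{lemma}

\begin{proof}
To a constant-sum coupling, add an independent vector that is uniform in the $\eps$-ball of the hyperplane $\sum_bx_b=0$. The result has a density on the hyperplane $\sum_bx_b=t$. As $\eps\to0$, it lies in the slice with probability tending to $1$, and its marginals converge to the $w_b$ in total variation.
\end{proof}

Call a mixable tuple $(w_b)$ \emph{rigid} if both inequalities in \eqref{eq:mean} are strict, and if equality in the conclusion of Lemma~\ref{lem:ae} forces the $G_b$ to agree almost everywhere with affine functions of a common slope.

\begin{lemma}\label{lem:rigid}
The following tuples are rigid.
\begin{enumerate}
\item[(a)] Continuously differentiable densities on the intervals $(0,l_b)$ whose derivatives are all negative or all positive, provided \eqref{eq:mean} is strict.
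\item[(b)] For $0<\rho\le1$, $s=\rho^2/2$, and $\lambda=(1-\rho)/(1-s)$, the triple given by
\[
\rho w_1=\rho w_2=\mathbf 1_{(0,1)}-\lambda\mathbf 1_{(s,1)},\qquad\rho w_3=\mathbf 1_{(0,\rho)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (b) the center is $1+s$, which lies strictly between $1$ and $1+\rho$. So both tuples are mixable by Theorem~\ref{thm:ww}. Let the $G_b$ attain equality in Lemma~\ref{lem:ae}.

(a) Take smooth $\varphi_b$ with compact support in $(0,l_b)$ such that $\int\varphi_b=0$ and $\sum_b\int x\varphi_b=0$. For small $\eps$, both tuples $(w_b\pm\eps\varphi_b)$ are mixable by Theorem~\ref{thm:ww}. Lemma~\ref{lem:ae} then gives $\sum_b\int G_b\varphi_b=0$. Choices with one nonzero $\varphi_b$ show that $G_b$ is affine. Choices with two show that the slopes agree.

(b) We use the disc coupling. Given three intervals whose lengths satisfy the strict triangle inequalities, choose vectors $v_1,v_2,v_3\in\R^3$ with sum zero and half these lengths. For a uniform point $\zeta$ on the unit sphere, add $\langle v_b,\zeta\rangle$ to the midpoint of the $b$th interval. By Archimedes' theorem, this gives three uniform variables with constant sum. Their joint law has a positive density on an open ellipse that projects onto the three intervals.

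Suppose that $\sum_bG_b=\tau$ almost everywhere on such an ellipse. Use two coordinates as parameters and take the mixed derivative in the sense of distributions. This shows that the third function is affine on its interval. By symmetry all three are affine, and their slopes must agree. For $\rho=1$, one disc coupling therefore proves the claim.

For $\rho<1$, consider the triples of intervals
\[
\big(\tfrac{3s}4,1\big),\ \big(\tfrac{3s}4,1\big),\ \big(0,\tfrac s2\big)
\qquad\text{and}\qquad
(0,s),\ \big(1+\tfrac s2-\rho,1\big),\ \big(\tfrac s2,\rho\big),
\]
and the second triple with its first two intervals exchanged. Each has midpoint sum $1+s$ and satisfies the strict triangle inequalities. Subtract the marginals of their disc couplings from $(w_b)$, with weights $\eps s/2$, $\eps(\rho-s/2)/2$, and $\eps(\rho-s/2)/2$. This lowers $w_3$ by the constant $\eps$. For small $\eps$ it leaves $w_1$ and $w_2$ positive and nonincreasing, because they jump down at $s$. The remainder, once normalized, is mixable by Theorem~\ref{thm:ww}.

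The remainder and the three disc couplings each give $\sum_bG_b$ an average of at least $\tau$. So $\sum_bG_b=\tau$ almost everywhere on all three ellipses. Since $(0,s)$ and $(3s/4,1)$ overlap, $G_1$ and $G_2$ are affine on $(0,1)$ with a common slope. The identity $G_3=\tau-G_1-G_2$ then gives one affine formula for $G_3$, with that slope, on both $(0,s/2)$ and $(s/2,\rho)$.
\end{proof}

\subsection{From Densities to Exact Lotteries}

In this subsection all discrete objects depend on $n$, and $N=N(n)\to\infty$ is a scale. A distribution $\mu$ on the integers in $[0,(l+o(1))N]$ is \emph{quasirandom with profile} $w$, a bounded positive density on $(0,l)$, if the following holds.
\begin{enumerate}
\item[(Q1)] After rescaling by $1/N$, it converges weakly to $w$.
\item[(Q2)] $\sum_x\mu(x)^2=O(1/N)$, and $\lim_{T\to\infty}\limsup_n\sup_{\nr\theta\ge T/N}|\widehat\mu(\theta)|=0$.
\item[(Q3)] Sets of integers in $[0,lN]$ whose $\mu$-measure tends to $0$ have size $o(N)$.
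\end{enumerate}

\begin{proposition}\label{prop:transfer}
Fix $L\ge3$. Let $\mu_1,\dots,\mu_L$ be quasirandom, with profiles $w=(w_b)$ on intervals $(0,l_b)$ and with limiting center $t$. Let $Y$ be a bounded integer random variable such that $\E Y$ and the means of the $\mu_b$ sum to an integer $k$. Suppose that there is a compact interval $\mathcal Z\subset(t-\sum_bl_b,\,t)$ with these properties:
\begin{enumerate}
\item[(a)] $(Y-\E Y)/N$ always lies within $o(1)$ of $\mathcal Z$;
\item[(b)] for each $z\in\mathcal Z$ there is a mixable tuple $w^z$ of bounded positive densities on the intervals $(0,l_b)$, with center $t-z$, where $w^z$ is affine in $z$ and $w^0=w$;
\item[(c)] for every subsequential limit $Z$ in distribution of $(Y-\E Y)/N$, the tuple $w^Z$ is rigid with positive probability.
\end{enumerate}
Then $\mu_1,\dots,\mu_L$ and the distribution of $Y$ are mixable for all large $n$.
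\end{proposition}

\begin{proof}
\emph{Step 1: a counting formula.} Let $f_b:\Z\to[0,1]$ be such that the rescaled measures $f_b\mu_b$ converge weakly to $F_bw_b$. Suppose that $f_{b_0}\equiv1$ for at least one index $b_0$. If $t_n\in\Z$ and $t_n/N\to t'$, then every continuous $\varphi$ satisfies
\begin{equation}\label{eq:count}
N\sum_{x_1+\dots+x_L=t_n}\varphi(x/N)\prod_bf_b(x_b)\mu_b(x_b)\ \longrightarrow\ \int_{\text{slice at }t'}\varphi\prod_bF_bw_b .
\end{equation}
Indeed, for $\varphi(x)=\prod_be(\omega_bx_b)$ the left side equals
\[
\int_{-N/2}^{N/2}e(-\xi t_n/N)\prod_b\widehat{f_b\mu_b}\Big(\frac{\xi+\omega_b}N\Big)\,d\xi .
\]
The integrand is bounded and converges pointwise. On $|\xi|>T$, bound the factor $b_0$ by its supremum, two other factors by Cauchy--Schwarz and Parseval, and the rest by $1$. By (Q2), this range is negligible as $n\to\infty$ and then $T\to\infty$. Fourier inversion identifies the limit. The case $\varphi=1$ bounds the total mass, so uniform approximation gives \eqref{eq:count} for all continuous $\varphi$.

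\emph{Step 2: a limiting certificate is affine.} Suppose that mixability fails for infinitely many $n$. Take $g_0,\dots,g_L$ and $a,a'$ from Lemma~\ref{lem:cert}, where index $0$ refers to $Y$. Pass to a subsequence on which, for $b\ge1$, the rescaled measures $g_b\mu_b$ and $g_b^2\mu_b$ converge to $G_bw_b$ and $(G_b^2+V_b)w_b$. Here $0\le G_b\le1$, and $V_b\ge0$ by Cauchy--Schwarz. Assume also that the pair $((Y-\E Y)/N,\,g_0(Y))$ converges in distribution.

Let $(z,\tau)$ lie in the support of the limit. Choose values $y_n$ of $Y$ with $(y_n-\E Y)/N\to z$ and $g_0(y_n)\to\tau$. Property (i) of the certificate and \eqref{eq:count}, with $t_n=k-y_n$, give $\sum_{b\ge1}G_b\ge1-\tau$ almost everywhere on the slice at $t-z$. By Lemma~\ref{lem:ae},
\[
\tau+\sum_{b\ge1}\int G_bw_b^z\ge1.
\]
The limit of $(Y-\E Y)/N$ has mean zero, and $w^z$ is affine in $z$. So by (ii), the left side has average at most $1$ over $(z,\tau)$. Equality thus holds almost surely. Fix a pair $(z,\tau)$ with equality for which $w^z$ is rigid.

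We may now take $G_1,\dots,G_L$ to be affine with a common slope $\beta$. Define $G_0(x)=\tau+\beta(x-z)$. Then
\begin{equation}\label{eq:one}
\sum_{b=0}^LG_b(x_b)=1\qquad\text{whenever }\sum_{b=0}^Lx_b=t.
\end{equation}

\emph{Step 3: the convergence is strong.} When $x_1+\dots+x_L=t_n$, the quantity $g_0(y_n)+\sum_{b\ge1}g_b(x_b)-1$ lies in $[0,L]$. Its sum against $N\prod_b\mu_b(x_b)$ tends to $0$, by \eqref{eq:count} and \eqref{eq:one}. The same is then true of its square. Each term of the square involves at most two of $g_1,\dots,g_L$, so \eqref{eq:count} applies again. It shows that $\sum_bV_b=0$ almost everywhere on the slice at $t-z$.

Since \eqref{eq:mean} is strict for $w^z$, this slice projects onto every $(0,l_b)$. Hence $V_b=0$ almost everywhere, and $\sum_x\mu_b(x)(g_b(x)-G_b(x/N))^2\to0$. By (Q3), all but $o(N)$ integers $x\in[0,l_bN]$ satisfy $g_b(x)=G_b(x/N)+o(1)$. Call these integers \emph{typical}.

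\emph{Step 4: the zeros give a contradiction.} Pass to a subsequence on which $(a_0-\E Y,a_1,\dots,a_L)/N$ converges to a vector $\alpha$, and define $\alpha'$ from $a'$ in the same way. We claim that $G_b(\alpha_b)\le0$ for all $b$.

For $b\ge1$, set $x_0=y_n$ and $x_b=a_b$. By strictness in \eqref{eq:mean}, there are $\Omega(N^{L-2})$ ways to choose the other coordinates $x_j\in[0,l_jN]$ so that the total is $k$. Only $o(N^{L-2})$ of them use an atypical value. For any other choice, (i) and \eqref{eq:one} give $1\le1-G_b(\alpha_b)+o(1)$, because $g_b(a_b)=0$. For $b=0$, set $x_0=a_0$ and choose all $L$ other coordinates to be typical. This is possible because $t-\alpha_0\in(0,\sum_bl_b)$, and it gives the same inequality.

The claim holds for $\alpha'$ too. By (iii), some convex combination of $\alpha$ and $\alpha'$ has coordinate sum $t$. At that point $\sum_{b=0}^LG_b\le0$, contradicting \eqref{eq:one}.
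\end{proof}

\subsection{The Thresholds}

Let block $b$ consist of the parties with lower quota $b-1$. It suffices to prove each limit along a further subsequence of any given subsequence. We may therefore assume that $H/n$ has a limit in $[0,\infty]$, and that the quantities below that converge in probability converge almost surely.

Let $E_1,E_2,\dots$ be independent exponential variables of mean $1$. We realize the $j$th smallest vote as the quantile of the vote distribution at $(E_1+\dots+E_j)/(E_1+\dots+E_{n+1})$. Almost surely, as $J\to\infty$, the empirical distribution of $E_1,\dots,E_J$ converges to the exponential distribution, $\sum_{j\le J}E_j^2=O(J)$, and
\begin{equation}\label{eq:exp}
\sum_{j\in I}(E_j-1)e(j\theta)=o(J),\qquad
\sum_{j\in I}\big(\min\{E_j,E_{i-j}\}-\tfrac12\big)e(j\theta)=o(J).
\end{equation}
Both estimates are uniform over $\theta$ and over intervals $I\subseteq[1,J]$. The second is also uniform over all $i$ for which $i-I$ lies in $[1,J]$ and is disjoint from $I$. To see this, apply Bernstein's inequality with deviation $J^{2/3}$, take a union bound over $I$, $i$, and $\theta\in J^{-2}\Z/\Z$, and use the Borel--Cantelli lemma. Moving $\theta$ to the grid changes the sums by $O(1)$. Fix such a sequence $(E_j)$.

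For $0<\ell<m_b$, the probability $\mu_b(\ell)$ is a gap between consecutive quotas. In both models, for each fixed block below the highest one, the mean value theorem will give
\begin{equation}\label{eq:gaps}
\mu_b(\ell)=(1+o(1))\,w_b(\ell/N)\,E_{j_b+1-\ell}/N\qquad(0<\ell<m_b)
\end{equation}
uniformly in $\ell$. Here $j_b=m_1+\dots+m_b=O(N)$ and $m_b/N\to l_b$. The density $w_b$ is continuous, monotone, and positive on $[0,l_b]$, and in \eqref{eq:gaps} it is extended continuously past $l_b$. The two end probabilities are at most the adjacent gaps.

Such a block is quasirandom with profile $w_b$. Indeed, by \eqref{eq:exp} and partial summation, replacing every $E_j$ by $1$ changes $\widehat\mu_b$ by $o(1)$ uniformly. The resulting transform is $O(1/(N\nr\theta))$. With the bound on $\sum E_j^2$, this gives (Q1) and (Q2). Property (Q3) holds because the limiting fraction of the $E_j$ below $\eta$ tends to $0$ with $\eta$.

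\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Let $M=\lim2H/n$ and $N=n^2/(2H)$. Quotas are votes multiplied by $(2+o(1))H/n$, so the $j$th gap between quotas is $(1+o(1))E_j/N$. Thus \eqref{eq:gaps} holds with $w_b=1$ and $l_b=1$ for each fixed $b<M$, provided $N\to\infty$.

\emph{Case 1: $M<2$.} The smallest party must sometimes receive a seat. Without envy, every party then receives one. This is impossible since $H<n$.

\emph{Case 2: $2\le M\le3$.} Let $\rho=M-2$ and $s=\rho^2/2$. Suppose first that there is no fourth block, which is automatic for large $n$ if $M<3$. Then $\mu_3(0)\to1-\rho$ and $\mu_2(0)\to0$. The probabilities $\mu_b(\ell)$ with $0<\ell<m_b$ obey \eqref{eq:gaps} with $w_b$ replaced by $1$, for $b=1,2,3$. Also $(m_1,m_2,m_3)/N\to(1,1,\rho)$ and $k/N\to1+s$.

When $K_3=0$, the first two blocks must share all $k$ extra seats. In any coupling, this has probability at most
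\[
P=\sum_\ell\min\{\mu_1(\ell),\mu_2(k-\ell)\}.
\]
The sum has $(1-s+o(1))N$ nonzero terms. By \eqref{eq:exp} and \eqref{eq:gaps}, $P\to(1-s)/2$. For $\rho\in[0,1]$,
\[
1-\rho>\frac{1-s}2\iff\rho^2-4\rho+2>0\iff\rho<2-\sqrt2 .
\]
So for $M<4-\sqrt2$ there is eventually no envy-free lottery. With Case 1, this proves the first statement of the theorem.

Now let $\rho>2-\sqrt2$. Then $\beta:=\mu_3(0)/P\to2\lambda<1$, where $\lambda=(1-\rho)/(1-s)$. Assign probability $\beta\min\{\mu_1(\ell),\mu_2(k-\ell)\}$ to the outcome $(\ell,k-\ell,0)$, for every $\ell$. This uses up $\mu_3(0)$ exactly. The remaining marginals, once normalized, still have center $k$.

They are also quasirandom, with the profiles of Lemma~\ref{lem:rigid}(b). Properties (Q1) and (Q2) follow as before, now using both estimates in \eqref{eq:exp}. Property (Q3) persists because every probability other than $\mu_3(0)$ keeps at least a $1-\beta$ fraction of its value. Proposition~\ref{prop:transfer}, with $Y=0$ and $\mathcal Z=\{0\}$, completes the lottery.

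If $M=3$ and a fourth block exists, it has $o(N)$ parties, and the first three blocks are quasirandom with uniform profiles. Apply Proposition~\ref{prop:transfer} with $Y=K_4$ and $\mathcal Z=\{0\}$, using Lemma~\ref{lem:rigid}(b) with $\rho=1$.

\emph{Case 3: $M>3$ and $H\le n^{3/2}$.} We choose $L$ and couple the blocks after the first $L$. Let $Y$ be their total count.

If $M<\infty$, take $L=\lceil M\rceil-1$, put $\rho=M-L\in(0,1]$, and use any coupling. Then $Y/N$ lies in $[0,\rho+o(1)]$ and converges in distribution to $\max\{\rho-U,0\}$, whose mean is $\rho^2/2$. Hence $|Y-\E Y|\le(1/2+o(1))N$.

If $M=\infty$, take $L=9$. Since $N\ge\sqrt n/2$, Chernoff bounds show that all blocks have at most $(1+o(1))N$ parties. Couple the blocks after the tenth by Lemma~\ref{lem:near}, and draw $K_{10}$ independently. Then $|Y-\E Y|\le(3/2+o(1))N$. Every limit of $(Y-\E Y)/N$ has a density, because of the independent term $K_{10}$.

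In both situations we can take $\mathcal Z=[-L/6,L/6]$, and every limit $Z$ satisfies $0<|Z|<L/6$ with positive probability. For $b\le L$, put
\[
w_b^z(x)=1+\frac{6z}L(1-2x)\qquad(0<x<1).
\]
These monotone densities have center $L/2-z\in[1,L-1]$, so they are mixable. For $0<|z|<L/6$ they are rigid by Lemma~\ref{lem:rigid}(a). Proposition~\ref{prop:transfer} applies.

\emph{Case 4: $H>n^{3/2}$.} Here we argue directly with the independent votes. Fix $y\in(0,n]$, and give each party $i<n$ the quota $Hp_i/y$. Let $m=\lceil4\sqrt n\rceil$. Except with probability $e^{-\Omega(\sqrt n)}$, every interval of length $n^{-1/2}$ contains fewer than $m$ of these votes, so every block has fewer than $m$ parties. Given the lower quotas, the residues are independent. They are uniform on $[0,1)$ outside the block with lower quota $\lfloor H/y\rfloor$. By \eqref{eq:smooth}, $\Gamma_m=\Omega(\sqrt n)$ except with probability $e^{-\Omega(\sqrt n)}$, uniformly in $y$.

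Given $p_1,\dots,p_{n-1}$, the true total $y=\sum_ip_i$ has density at most $1$ on $(0,n]$. Integrating over $y$ bounds the failure probability for the true quotas by $ne^{-\Omega(\sqrt n)}$. Party $n$ changes $\Gamma_m$ by at most $1/2$, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $N=n$, $\kappa=\E[Q-\lfloor Q\rfloor]$, and $l_b=\Pr(b-1\le Q<b)$. The $l_b$ decrease to $0$. The empirical distribution function of the quotas converges uniformly to that of $Q$. Hence $k/n\to\kappa$, and $m_b/n\to l_b$ uniformly in $b$. If $\kappa<l_1$, then eventually $k<m_1$. But $\mu_1(m_1)$ is the smallest quota, which is positive, so there is no envy-free lottery.

Suppose $\kappa>l_1$, and let $f$ be the density of $Q$. Then \eqref{eq:gaps} holds with
\[
w_b(x)=1/f(y)\qquad\text{at }x=\Pr(y<Q<b),\quad b-1\le y\le b.
\]
Each $w_b$ is positive and continuously differentiable on $[0,l_b]$, with negative derivative. Its mean is $\E[(Q-b+1)\mathbf 1\{b-1\le Q<b\}]$. So the center $t$ of $(w_1,\dots,w_L)$ tends to $\kappa$ as $L\to\infty$.

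Fix a smooth $\varphi$ with compact support in $(0,l_1)$ such that $\int\varphi=0$ and $\int x\varphi=-1$. For $z\in\mathcal Z=[-l_{L+1},l_{L+1}]$, let
\[
w^z=(w_1+z\varphi,\,w_2,\dots,w_L).
\]
Choose $L\ge3$ so large that, for all $z\in\mathcal Z$, the first density is positive with negative derivative and $t-z>l_1$. Since the densities decrease, $2(t-z)\le\sum_{b\le L}l_b$. Both inequalities in \eqref{eq:mean} are therefore strict, and every $w^z$ is rigid by Lemma~\ref{lem:rigid}(a).

Couple the blocks after the first $L$ by Lemma~\ref{lem:near}. Their total $Y$ is within $(l_{L+1}+o(1))n$ of its mean. Proposition~\ref{prop:transfer} gives the lottery.
\end{proof}

\section{Conclusion}

Up to a necessary logarithmic factor, envy can be forced only by an oversized block or by a divisibility obstruction. In the standard random models, fewer than two seats per party already suffice to avoid it. This accounts for the behavior of the synthetic instances in~\cite{LTV}. Our constant $C$ is far too large to certify an instance with fifty states, and a criterion with small constants would be useful in practice. We have also not determined the behavior of $\pi_n$ at the critical ratio itself.

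\begin{thebibliography}{99}\small
\bibitem{AMS} H.~Aziz, S.~Mackenzie, and M.~Suzuki, \emph{Sampford apportionment satisfies threshold monotonicity}, arXiv:2609.27956, 2026.
\bibitem{BY} M.~L. Balinski and H.~P. Young, \emph{Fair Representation}, 2nd ed., Brookings Institution Press, 2001.
\bibitem{Cas} J.~W.~S. Cassels, \emph{On the representation of integers as the sums of distinct summands taken from a fixed set}, Acta Sci. Math. (Szeged) 21 (1960).
\bibitem{CFP} D.~Conlon, J.~Fox, and H.~T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766, 2021.
\bibitem{CGSTV} J.~Correa, P.~G\"olz, U.~Schmidt-Kraepelin, J.~Tucker-Foltz, and V.~Verdugo, \emph{Monotone randomized apportionment}, Oper. Res. (2026); arXiv:2405.03687.
\bibitem{EH} P.~Erd\H os and H.~Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. 9 (1964).
\bibitem{GPP} P.~G\"olz, D.~Peters, and A.~D. Procaccia, \emph{In this apportionment lottery, the House always wins}, Oper. Res. 74 (2026), 390--407.
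\bibitem{Green} B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. 161 (2005).
\bibitem{Gri} G.~Grimmett, \emph{Stochastic apportionment}, Amer. Math. Monthly 111 (2004), 299--307.
\bibitem{GW} O.~Gross and R.~Wagner, \emph{A continuous Colonel Blotto game}, RAND RM-408, 1950.
\bibitem{KM} P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. 233 (2015).
\bibitem{KKRT} B.~Klartag, G.~Kozma, P.~Ralli, and P.~Tetali, \emph{Discrete curvature and abelian groups}, Canad. J. Math. 68 (2016).
\bibitem{LTV} F.~La Commare, J.~Tucker-Foltz, and V.~Verdugo, \emph{Envy-free randomized apportionment}, arXiv:2610.24217, 2026.
\bibitem{Lev} V.~F. Lev, \emph{Consecutive integers in high-multiplicity sumsets}, Acta Math. Hungar. 129 (2010); arXiv:0806.4580.
\bibitem{MS} P.~Manurangsi and W.~Suksompong, \emph{When do envy-free allocations exist?}, SIAM J. Discrete Math. 34 (2020).
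\bibitem{PRL} V.~Perchet, P.~Rigollet, and T.~Le Gouic, \emph{An algorithmic solution to the Blotto game using multi-marginal couplings}, arXiv:2202.07318, 2022.
\bibitem{WW} B.~Wang and R.~Wang, \emph{Joint mixability}, Math. Oper. Res. 41 (2016), 808--826.
\bibitem{Wang} R.~Wang, \emph{Current open questions in complete mixability}, Probab. Surv. 12 (2015); arXiv:1411.6190.
\end{thebibliography}
\end{document}
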